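# Convergence and instability of the method of higher-order operators in quantum optomechanics

Claude

*Autonomous unpublished manuscript*

**Summary.** The method of higher-order operators replaces nonlinear quantum Langevin equations by a finite linear system for products of ladder operators. It has so far come without an error estimate. We supply one for the driven, damped optomechanical cavity with its full cubic interaction. Photon exponents are kept up to $N$, phonon exponents up to $K$, and everything else is discarded. For every coupling $g_0$, pump, detuning and temperature, the system is stable once $N$ is large and $K\ge(40g_0N/\Gamma)^2$, where $\Gamma$ is the mechanical damping rate. Its error is then $O(C^N/\sqrt{N!})$ for moments at all times and for the noise spectrum at all frequencies. The order $N^2$ is sharp. If $K$ lies between a fixed constant and a small multiple of $N^2$, spurious growing modes appear at all pump powers outside a set of vanishing measure.

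## 1. Introduction

Khorasani's method of higher-order operators [1,2] treats products such as $ab$ and $ab^\dagger$ as independent unknowns. For the radiation-pressure interaction their equations do not close. In [1] they are closed by replacing number operators with mean values and dropping higher products. No error bound is given, and convergence is considered doubtful unless $g_0\ll\Omega$, the mechanical frequency. A controlled version of the method should meet four requirements.

1. *Closure*: the finite system is linear and needs no mean values as input.
2. *Stability*: truncation creates no growing modes.
3. *Uniformity*: the error is small at all times, including the steady state.
4. *Spectra*: the same system gives the measured noise spectrum.

We meet all four without any smallness assumption. We also show that the obvious choice of equal photon and phonon cutoffs violates the second, however weak the coupling.

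Hard cutoffs of normally ordered moments were proposed for weakly excited systems by Casteels et al. [3]. General convergence proofs are lacking for the related cumulant closures [4]. Link et al. [5] and Tokieda [6] evolve operator-valued moments of a damped mode that enters the coupling linearly. Their equations are a form of the hierarchical equations of motion [7], whose truncations can be unstable [8,9]. The undriven optomechanical cavity is exactly solvable [10].

The closest rigorous results couple the bosons to a finite-dimensional system. Vadimov [11] proves spectral convergence with a Schur-complement terminator, and stability when the exact hierarchy is stable and gapped. Hartmann [12] proves convergence of a continued fraction for the steady state of a few-atom laser, under a uniqueness hypothesis and an invertibility condition. For the classical analogue, Carleman linearization, error bounds hold for short times or under smallness, stability or non-resonance conditions [13–15]. Truncation of the density matrix in the Fock basis, a different scheme, is analyzed in [16]. We know of no earlier convergence theorem for an operator hierarchy of the driven cubic interaction.

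The paper can be read as follows.

1. For the method and the results, §2 suffices.
2. Convergence is proved in §§3–6.
3. Instability is proved in §7, which depends only on §2.

## 2. Quantum Optomechanics

This section constructs a basis on which the equations of motion are exactly linear, and states what happens when it is truncated.

### 2.1 Choice of Basis

With $\hbar=1$, $n=a^\dagger a$ and $m=b^\dagger b$, the Hamiltonian in the frame of the pump is

$$\mathbb H=-\Delta n+\Omega m-g_0n(b+b^\dagger)+i\alpha(a^\dagger-a).\tag{1}$$

The Langevin equations of [1] correspond to the master equation

$$\dot\rho=\mathcal L\rho=G\rho+\rho G^\dagger+\sum_jL_j\rho L_j^\dagger,\qquad G=-i\mathbb H-\tfrac12\sum_jL_j^\dagger L_j,\tag{2}$$

with $L_1=\sqrt\kappa\,a$, $L_2=\sqrt{\Gamma(\nu+1)}\,b$ and $L_3=\sqrt{\Gamma\nu}\,b^\dagger$. Here $\nu\ge0$ is the thermal phonon number. We assume only $\kappa,\Gamma>0$, $g_0\ne0$ and $\alpha\ge0$.

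The basis is

$$O_{pqrs}=a^{\dagger p}a^qB_{rs},\qquad E=e^{\xi b^\dagger}e^{\zeta b}e^{-\nu\xi\zeta}=\sum_{r,s}\frac{\xi^r\zeta^s}{r!\,s!}B_{rs}.\tag{3}$$

The $B_{rs}$ form the dual damping basis [17] and equal $b^{\dagger r}b^s$ at zero temperature. The operators $ab^j$ and $ab^{\dagger j}$ of [1] belong to (3) at every temperature.

We have $n\,a^{\dagger p}a^q=a^{\dagger p+1}a^{q+1}+p\,a^{\dagger p}a^q$, and likewise with $q$ when $n$ stands on the right. Also,

$$(b+b^\dagger)E=[\partial_\xi+\partial_\zeta+(\nu+1)\xi+\nu\zeta]E,\qquad E(b+b^\dagger)=[\partial_\xi+\partial_\zeta+\nu\xi+(\nu+1)\zeta]E.$$

Hence the moments $x_{pqrs}=\langle O_{pqrs}\rangle$ obey, with $d=q-p$,

$$\begin{aligned}\dot x_{pqrs}={}&\big[i\Delta d+i\Omega(r-s)-\tfrac\kappa2(p+q)-\tfrac\Gamma2(r+s)\big]x_{pqrs}\\&+\alpha\,(p\,x_{p-1,q,r,s}+q\,x_{p,q-1,r,s})+ig_0d\,(x_{p,q,r+1,s}+x_{p,q,r,s+1})\\&+ig_0\big[r(\nu d-p)\,x_{p,q,r-1,s}+s(\nu d+q)\,x_{p,q,r,s-1}\big]\\&-ig_0\big[r\,x_{p+1,q+1,r-1,s}-s\,x_{p+1,q+1,r,s-1}\big].\end{aligned}\tag{4}$$

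The rows for $ab$ and $ab^\dagger$ contain the terms $ig_0(m+n+1)a$ and $ig_0(m-n)a$ of [1], now kept as operators.

Let $\mathbf M$ be the matrix obtained by keeping $p,q\le N$ and $r,s\le K$ in (4) and setting all other moments to zero. It conserves the trace $x_{0000}$. Vectors with $x_{0000}=0$ are called traceless.

### 2.2 Outline of Results

Fix $R>0$ with $R\ge8\alpha/\kappa$. An initial state is *admissible* if all its moments are finite and

$$\sum_{p,q,r,s}\frac{|x_{pqrs}|^2}{R^{2(p+q)}(\nu+\frac14)^{r+s}\,r!\,s!}<\infty.\tag{5}$$

This covers every state supported on finitely many Fock states. It also covers a coherent cavity field of amplitude below $R$ with a displaced thermal mirror at the bath temperature.

The noise spectrum of the emitted light in the steady state is

$$\mathcal S(\omega)=2\kappa\,\mathrm{Re}\int_0^\infty e^{-i\omega t}\big[\langle a^\dagger(t)a(0)\rangle-|\langle a\rangle|^2\big]dt,\tag{6}$$

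with the correlation given by the regression formula. Define

$$N_*=\frac{64g_0^2R^4}{(2\nu+1)\kappa\Gamma},\qquad \varepsilon_N=\sqrt{\frac{N_*^N}{(N-1)!}}.\tag{7}$$

**Theorem 1 (convergence).** *There are $N_0$ and $\gamma_0>0$ such that the following hold whenever*

$$N\ge N_0,\qquad K\ge(40g_0N/\Gamma)^2.\tag{8}$$

*(i) Zero is a simple eigenvalue of $\mathbf M$. All other eigenvalues have real part at most $-\gamma_0$.*

*(ii) For an admissible initial state and any fixed index,*

$$\sup_{t\ge0}\big|\langle O_{pqrs}\rangle_t-[e^{t\mathbf M}x(0)]_{pqrs}\big|\le C\varepsilon_N.$$

*The null vector $x^\infty$ of $\mathbf M$ with unit trace gives the steady-state moments with the same accuracy.*

*(iii) Put $u_{pqrs}=x^\infty_{p,q+1,r,s}-x^\infty_{0100}\,x^\infty_{pqrs}$, with discarded entries read as zero. Then, with the inverse taken on traceless vectors,*

$$\sup_{\omega\in\mathbb R}\big|\mathcal S(\omega)-2\kappa\,\mathrm{Re}\,[(i\omega-\mathbf M)^{-1}u]_{1000}\big|\le C\varepsilon_N.$$

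Throughout, constants $C$ may depend on the physical parameters, the index and the initial state, but never on $N$, $K$, $t$ or $\omega$. For fixed parameters, accuracy $\varepsilon$ at all times thus requires only $O\big([\ln\varepsilon^{-1}/\ln\ln\varepsilon^{-1}]^6\big)$ operators.

**Theorem 2 (instability).** *Let $N\ge2\nu+2$ and*

$$\frac{2500(\nu+1)\kappa^2}{g_0^2}\le K\le\frac{g_0^2N^2}{800(\nu+1)(\Omega^2+\Gamma^2/4)},\qquad \chi_0=\frac{|g_0|N\sqrt K}{30\sqrt{\nu+1}}.\tag{9}$$

*At $\alpha=0$, $\mathbf M$ has an eigenvalue with real part at least $\chi_0$. For every $z_0>0$ there is $\vartheta>0$, independent of $N$ and $K$, with the following property. The pump powers $\alpha^2\in[0,z_0]$ at which all eigenvalues have real part at most $\chi_0/2$ form a set of measure at most $2ez_0(NK)^{-\vartheta}$.*

By the Borel–Cantelli lemma, for almost every pump power the truncations $K=N=2^j$ are unstable for all large $j$.

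The scale $N^2$ has a simple interpretation. The force of $N$ photons displaces the mirror by an amount proportional to $N$, and the depth needed to follow a displacement grows as its square.

## 3. Open System & Master Equation

Two facts about the exact dynamics are needed: moments stay finite, and two states never stay perfectly distinguishable. We write $\|\cdot\|_1$ for the trace norm.

### 3.1 Existence of Moments

Without the pump, $G$ is a direct sum over photon numbers of linearly forced damped oscillators, so it generates a contraction semigroup. The identity $\sum_j\|L_j\psi\|^2=-2\mathrm{Re}\langle\psi,G\psi\rangle$ shows that terms linear in the ladder operators have relative bound zero. The pump can therefore be added without changing the domain $D(G)$.

Let $T_t$ be Davies' minimal solution of (2) [18]. It is completely positive and does not increase the trace, and its generator acts by (2) on $|\psi\rangle\langle\psi|$ for $\psi\in D(G)$. Its Fock matrix elements satisfy (2), as follows term by term from its expansion in the number of jumps. The next argument is of the type used in [19].

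**Lemma 1.** *$T_t$ preserves the trace. If all moments are finite initially, they are bounded on bounded time intervals.*

*Proof.* Let $f=1+n^2+m$ and $F=\min(f,c)^j$, with a cutoff $c$.

A unit change of $n$ changes $F$ by $O(F/\sqrt f)$, and the coefficients multiplying this difference in $\mathcal L^\dagger F$ are $O(n+1)=O(\sqrt f)$. A unit change of $m$ changes $F$ by $O(F/f)$, with coefficients $O\big((n+1)\sqrt{m+1}+m+1\big)=O(f)$. The matrix $\mathcal L^\dagger F$ is banded, so $\pm\mathcal L^\dagger F\le C_jF$ uniformly in $c$.

Since $c^j-F$ has finite rank, we may differentiate its expectation. For $j=1$,

$$\Big|\frac d{dt}\mathrm{tr}\,(1-F/c)\rho_t\Big|\le C\,\mathrm{tr}\min(f/c,1)\rho_t.$$

Letting $c\to\infty$ shows that the trace is conserved. Gronwall's inequality then gives $\langle f^j\rangle_t\le e^{C_jt}\langle f^j\rangle_0$. ∎

For such states (4) holds, and the Wigner functions used below are Schwartz functions, continuously differentiable in time.

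### 3.2 Loss of Distinguishability

A quadrature $Q$ is any Hermitian linear combination of $a,a^\dagger,b,b^\dagger$.

**Lemma 2.** *Let $\rho_1,\rho_2$ have finite moments, with $\mathrm{tr}\,Q^{2j}\rho_i\le C_Q^j(2j)!$ for every quadrature. If $\|T_t(\rho_1-\rho_2)\|_1$ is constant, then $\rho_1=\rho_2$.*

*Proof.* Otherwise $Z=\rho_1-\rho_2$ has nonzero positive and negative parts $Z_\pm$. Constancy of the norm forces $T_tZ_+$ and $T_tZ_-$ to have orthogonal supports.

Choose eigenvectors $\psi_\pm$ of $Z$ with a positive and a negative eigenvalue. They lie in the range of $Z$, and $\|Y\rho_i\|^2\le\mathrm{tr}\,Y^\dagger Y\rho_i$ for any polynomial $Y$. Hence they are Schwartz vectors, with $\|Q^j\psi_\pm\|\le C^jj!$.

Equation (2) is unchanged by the shift

$$L_j\to L_j-\bar u_j,\qquad G\to G_u=G+\sum_ju_jL_j-\tfrac12|u|^2,$$

and $G_u$ is a generator with domain $D(G)$. For $\psi_s=e^{sG_u}\psi$, the derivative of $T_{t-s}(|\psi_s\rangle\langle\psi_s|)$ in $s$ is minus a positive operator. Thus $|\psi_t\rangle\langle\psi_t|\le T_t(|\psi\rangle\langle\psi|)$, and consequently

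$$\langle e^{tG_u}\psi_-,e^{tG_v}\psi_+\rangle=0\quad\text{for all }u,v\text{ and }t\ge0.$$

Take $u_3=v_3=0$, remove the scalar exponentials, and differentiate $j$ times at $t=0$. The result is a polynomial identity in $\bar u$ and $v$. Its terms of degree $j$ give $\langle\psi_-,a^{\dagger p}b^{\dagger r}a^qb^s\psi_+\rangle=0$ for $p+q+r+s=j$.

So $\langle\psi_-,e^{itQ}\psi_+\rangle$ is analytic in a strip and has zero Taylor series. It vanishes for every $Q$, contradicting the irreducibility of the displacement operators. ∎

## 4. Photon Truncation

Here only the photon exponents are truncated. The term of (4) that raises them acts on the mirror as a single derivative, which the mechanical noise absorbs at any coupling. We work in a norm that allows exponential, rather than Gaussian, tails of the mirror distribution.

### 4.1 Phase-space Form

Put $\sigma=\nu+\frac12$ and $\tilde g=g_0/\sqrt{2\sigma}$. Let $W_{pq}(y)$ be the Wigner function of the mirror operator $\mu_{pq}=\mathrm{tr}_a(a^q\rho a^{\dagger p})$, in coordinates $\beta=\sqrt{\sigma/2}\,(y_1+iy_2)$. Write $W[\rho]$ for the whole family.

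The Weyl symbol of $E$ is $e^{\xi\bar\beta+\zeta\beta-\sigma\xi\zeta}$. Therefore

$$x_{pqrs}=\sqrt{\sigma^{r+s}r!\,s!}\int h_{rs}W_{pq}\,dy,\tag{10}$$

where the complex Hermite polynomials $h_{rs}$ are orthonormal for $w=e^{-|y|^2/2}/2\pi$. We identify $x$ with $W$ through (10). Then (4) is the Hermite expansion [20] of

$$\begin{aligned}\partial_tW_{pq}={}&\Big[\tfrac\Gamma2\nabla\!\cdot\!(\nabla+y)+\Omega(y_1\partial_2-y_2\partial_1)+id(\Delta+2\sigma\tilde gy_1)-\tfrac\kappa2(p+q)\Big]W_{pq}\\&+\alpha(pW_{p-1,q}+qW_{p,q-1})-\tilde g\,\partial_2\big[(p+q)W_{pq}+2W_{p+1,q+1}\big].\end{aligned}\tag{11}$$

Let $P_N$ project on $p,q\le N$, and let $A_N$ be the corresponding compression of the right side of (11). On $L^2(dy/w)$, it is the diagonal part of (4) plus a perturbation bounded by $\sqrt{1+r+s}$. It therefore generates a semigroup $U_N(t)$, with finite Hermite sums as a core. The estimates below are proved for solutions in its domain and extended by density.

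### 4.2 Energy Estimate

Define

$$\eta_N=\prod_{j\le N}\min\big(1,\sqrt{N_*/j}\big),\qquad \varpi_{pq}=\frac{R^{p+q}}{\eta_{\max(p,q)}},\qquad \phi=\epsilon\sqrt{1+|y|^2},$$

with $\epsilon=\min(1,\kappa/8|\tilde g|)$. Note that $\sqrt N\,\eta_N\le\varepsilon_N$. Let $X$ be the Hilbert space with norm

$$\|W\|^2=\sum_{p,q}\|V_{pq}\|_2^2,\qquad V_{pq}=e^\phi W_{pq}/\varpi_{pq}.\tag{12}$$

Replacing $\varpi_{pq}$ by $R^{p+q}$ gives a stronger norm $\|\cdot\|_+$, with space $X_+$. Setting $\epsilon=0$ in (12) gives a weaker norm $\|\cdot\|_-$.

**Lemma 3.** *In each of the three norms, with the corresponding $V$ and $\epsilon$,*

$$\mathrm{Re}\langle W,A_NW\rangle\le-\sum_{p,q}\int\Big\{\tfrac\Gamma4|\nabla V_{pq}|^2+\Big[\tfrac\kappa8(p+q)+\tfrac{\Gamma\epsilon}2|y|-C\Big]|V_{pq}|^2\Big\}dy.\tag{13}$$

*Proof.* The rotation and the term $id(\cdots)$ are skew. Integration by parts gives the remaining contributions.

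* Mechanical damping gives $\frac\Gamma2\int\big[-|\nabla V_{pq}|^2+(1+|\nabla\phi|^2-y\cdot\nabla\phi)|V_{pq}|^2\big]$, where $y\cdot\nabla\phi\ge\epsilon(|y|-1)$.
* The force term gives $\tilde g(p+q)\int\partial_2\phi\,|V_{pq}|^2\le\frac\kappa8(p+q)\|V_{pq}\|_2^2$.
* Lowering $p$ or $q$ divides the weight by at least $R$. The pump thus contributes at most $\sum\frac\alpha R(p+q+1)\|V_{pq}\|_2^2$ in total, and $\alpha/R\le\kappa/8$.
* The ratio $\tau$ of the weights at $(p+1,q+1)$ and $(p,q)$ satisfies $\tau^2\le R^4[1+(p+q+2)/N_*]$. The raising term is at most

$$2|\tilde g|\tau\big(\|\nabla V_{pq}\|_2+\|V_{pq}\|_2\big)\|V_{p+1,q+1}\|_2\le\tfrac\Gamma4\big(\|\nabla V_{pq}\|_2^2+\|V_{pq}\|_2^2\big)+\frac{8\tilde g^2\tau^2}{\Gamma}\|V_{p+1,q+1}\|_2^2.$$

By (7), $8\tilde g^2R^4/\Gamma N_*=\kappa/8$. The last three items thus use up $3\kappa(p+q)/8$ of the optical damping $\kappa(p+q)/2$. ∎

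Lemma 3 has four consequences, all uniform in $N$.

(a) $\|U_N(t)\|\le e^{Ct}$ in each norm.

(b) Integrating (13) over $[0,1]$ shows that every orbit with $\|W\|\le1$ meets, at some time in $[0,1]$, the fixed set

$$\mathcal K=\Big\{W:\ \sum_{p,q}\int\big[|\nabla V_{pq}|^2+(1+p+q+|y|)|V_{pq}|^2\big]dy\le C\Big\}.$$

This set is compact in $X$ by Rellich's theorem.

(c) The bracket in (13) exceeds $\Gamma$ for all but finitely many $(p,q)$. On those finitely many levels, $\|\cdot\|_+$ and $\|\cdot\|$ are equivalent. So every orbit obeys

$$\|W(t)\|_+^2\le e^{-2\Gamma t}\|W(0)\|_+^2+C\int_0^te^{-2\Gamma(t-t')}\|W(t')\|^2dt'.\tag{14}$$

(d) If $\dot D=A_ND+\partial_2J$, the gradient term in (13) absorbs the source. In each norm,

$$\frac d{dt}\|D\|^2\le C\big(\|D\|^2+\|J\|^2\big).\tag{15}$$

### 4.3 The Limit Dynamics

Let $W'$ solve a deeper truncation. Then $P_NW'$ solves the system of order $N$ with source $J_{pq}=-2\tilde gW'_{p+1,q+1}$, supported on $\max(p,q)=N$. Both $\|J\|$ and $\|(1-P_N)W'\|$ are at most $C\eta_N\|W'\|_+$.

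By (a), (15) and the density of $X_+$, the operators $U_N(t)P_N$ converge strongly on $X$, locally uniformly in $t$. The limit is a strongly continuous semigroup $U(t)$, and

$$\|U(t)W-U_N(t)P_NW\|\le Ce^{Ct}\eta_N\|W\|_+.\tag{16}$$

By Fatou's lemma, (14) also holds for $U$.

Call a state *regular* if its moments are finite and $W[\rho]\in X_+$. Then $|\langle a^{\dagger p}a^q\rangle|\le CR^{p+q}$. Every mirror quadrature has exponential tails, since its distribution is a marginal of $W_{00}$. Regular states therefore satisfy the hypothesis of Lemma 2.

In a family of states bounded in $X_+$, every moment is bounded. Such a family is precompact in trace norm, each $\mu_{pq}$ converges in trace norm along convergent sequences, and the limits are regular.

We now show that $U$ is the physical dynamics. By (4), $F_p=\langle a^{\dagger p}a^p\rangle$ satisfies

$$\dot F_p\le-\kappa pF_p+2\alpha p\sqrt{F_pF_{p-1}}.$$

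By induction, a bound $F_p\le CR^{2p}$ persists for all times, as it does for the Kerr oscillator [21]. For a regular initial state this gives

$$\|W_{pq}[T_t\rho]\|_2\le C\|\mu_{pq}\|_1\le C\sqrt{F_pF_q}\le CR^{p+q}\qquad(t\ge0).\tag{17}$$

The exact solution thus satisfies the system of order $N$ with $\|J\|_-\le C\sqrt N\eta_N\to0$. Using (15) in the weak norm, we conclude that $W[T_t\rho]=U(t)W[\rho]$. In particular, $T_t\rho$ is regular.

### 4.4 Uniform Decay

**Lemma 4.** *There is $\gamma\in(0,\Gamma)$ such that, for traceless $W$ and all large $N$,*

$$\|U(t)W\|+\|U_N(t)P_NW\|\le Ce^{-\gamma t}\|W\|.\tag{18}$$

*Every state converges to one steady state $\rho_\infty$, which is regular.*

*Proof. Compactness.* By (b) and strong convergence, $U(1)$ maps the unit ball into the compact set $\{U(t)W:t\in[0,1],\,W\in\mathcal K\}$. We use the spectral decomposition of eventually compact semigroups [22, Cor. V.3.2]. It provides a finite-rank projection $\mathcal P$, commuting with $U$, onto the generalized eigenspaces with nonnegative real part, and $U(t)(1-\mathcal P)$ decays exponentially.

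*Bounded orbits.* For regular $\rho$, the orbit $U(t)W[\rho]$ is bounded in $\|\cdot\|_-$ by (17). All norms are equivalent on the range of $\mathcal P$. So the orbit is bounded in $X$, and then in $X_+$ by (14).

*Relaxation.* We use a LaSalle argument, as in [23]. For a difference $Z$ of regular states, $\|T_tZ\|_1$ decreases to a limit. Any limit point of $T_tZ$ is a difference of regular states whose trace norm stays equal to that limit under $T_t$. By Lemma 2 the limit is zero.

Hence $\|U(t)W[Z]\|_-\to0$, by (17) and dominated convergence. This forces $\mathcal PW[Z]=0$.

Finite Fock operators give all finitely supported families of the form $W_{pq}=\text{polynomial}\times e^{-\sigma|y|^2}$, and these are dense in $X$. So $\mathcal P$ annihilates every traceless vector, which proves the bound for $U$.

Taking $Z=T_s\rho-\rho$ shows that a limit point $\rho_\infty$ of $T_t\rho$ is stationary. It attracts all regular states, and by density all states.

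*Truncations.* Choose $T$ so that $\|U(t)W\|\le\frac14$ for traceless $W\in\mathcal K$ and $t\in[T-1,T]$. Strong convergence is uniform on $\mathcal K$. By (b), $U_N(T)$ therefore has norm at most $\frac12$ on traceless vectors for all large $N$. Iterate and use (a). ∎

Relaxation to a steady state serves here as a tool, and we claim no priority for it.

For traceless $W\in X_+$, (14) and (18) give $\|U(t)W\|_+\le Ce^{-\gamma t}\|W\|_+$. Split $t$ into $l=\lceil t\rceil$ steps of length $h$. Then

$$P_NU(t)-U_N(t)P_N=\sum_{j=0}^{l-1}U_N\big((l-1-j)h\big)\big[P_NU(h)-U_N(h)P_N\big]U(jh).$$

Each bracket produces a traceless vector, bounded by (16). Applying (18), we obtain

$$\|U(t)W-U_N(t)P_NW\|\le Ce^{-\gamma t/2}\eta_N\|W\|_+.\tag{19}$$

## 5. Phonon Truncation

The phonon cutoff is an orthogonal projection only in a space with Gaussian weight. Transferring the decay to that space, in the spirit of [24], costs a factor $e^{CN^2}$. Condition (8) pays for this factor. All statements in this section are for large $N$.

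On the range of $P_N$, use the coordinates $\tilde x_{pqrs}=x_{pqrs}/(\varpi_{pq}\sqrt{\sigma^{r+s}r!\,s!})$, and let $k$ denote multiplication by $r+s$. Define

$$|W|^2=\sum|\tilde x_{pqrs}|^2=\sum_{p,q}\varpi_{pq}^{-2}\int\frac{|W_{pq}|^2}{w}dy,\qquad |W|_*=|\theta^kW|,$$

$$\theta^2=\frac{\sigma}{\sigma-\frac14}\in(1,2],\qquad \Lambda=\frac{g_0^2N^2}{\sigma\Gamma^2}.$$

Then $\|W\|\le C|W|\le C|W|_*$.

Let $c_1,c_2$ be the usual annihilators in the indices $r,s$. Apart from an imaginary diagonal, (4) reads

$$A_N=-\tfrac\Gamma2k+ig_0d\sqrt\sigma\,(c_1+c_1^\dagger+c_2+c_2^\dagger)+\frac{ig_0(p+q)}{2\sqrt\sigma}(c_2^\dagger-c_1^\dagger)+B.$$

Here $B$ collects the optical damping, the pump and the raising term. In either norm, $|\langle W,BW\rangle|\le CN|W|^2+C\sqrt N|k^{1/2}W||W|$.

Conjugation by $\theta^k$ sends $c_j$ to $c_j/\theta$ and $c_j^\dagger$ to $\theta c_j^\dagger$. Since $\theta-\theta^{-1}=\theta/4\sigma$, the two middle terms equal a skew operator plus multiples of $c_1^\dagger$ and $c_2^\dagger$. Each coefficient is at most $5\theta|g_0|N/(4\sqrt\sigma)$ in modulus.

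In either norm these terms thus contribute at most

$$\tfrac52\Gamma\sqrt\Lambda\,|k^{1/2}W||W|\le\tfrac\Gamma4\langle W,(k+25\Lambda)W\rangle.$$

Absorbing $B$, we find in either norm

$$\mathrm{Re}\langle W,A_NW\rangle\le-\Gamma|W|^2+\tfrac\Gamma4\langle W,(26\Lambda-k)W\rangle.\tag{20}$$

In the norm $|\cdot|$ we have the oscillator inequality $k\ge|y|^2/4-1$. Only the region $|y|^2\le104\Lambda+4$ then contributes positively to (20), and there $1/w\le Ce^{52\Lambda}$. Hence

$$\frac d{dt}|W|^2\le-2\Gamma|W|^2+C\Lambda e^{52\Lambda}\|W\|^2.$$

With (18), this yields for traceless $W$

$$|U_N(t)W|\le e^{27\Lambda}e^{-\gamma t}|W|.\tag{21}$$

Let $\Pi$ project on $r,s\le K$, so that $\mathbf M=\Pi A_N\Pi$. Let $u(t)=e^{t\mathbf M}u$ with $u$ traceless. Then $\dot u=A_Nu-\mathcal R$, where the residual $\mathcal R=(1-\Pi)A_Nu$ is traceless.

Only components with $r=K$ or $s=K$ feed the residual. Condition (8) says that $K\ge1600\sigma\Lambda$, and $\ln\theta\ge1/8\sigma$. Therefore

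$$|\mathcal R|\le CN\sqrt K\,\theta^{-K}|u(t)|_*\le e^{-K/16\sigma}|u(t)|_*\le e^{-100\Lambda}|u(t)|_*.\tag{22}$$

Since $\Pi$ is orthogonal in both norms, (20) applies to $u(t)$. In the starred norm only $k\le26\Lambda$ contributes positively, so

$$\frac d{dt}|u(t)|_*^2\le-2\Gamma|u(t)|_*^2+13\Gamma\Lambda\,2^{26\Lambda}|u(t)|^2.$$

Let $\Phi$ and $\Phi_*$ be the suprema of $e^{\gamma t/2}|u(t)|$ and $e^{\gamma t/2}|u(t)|_*$ over any bounded interval $[0,T]$. Duhamel's formula with (21) and (22), and the last inequality, give

$$\Phi\le e^{27\Lambda}\big(|u|_*+Ce^{-100\Lambda}\Phi_*\big),\qquad \Phi_*\le|u|_*+e^{10\Lambda}\Phi.$$

Eliminating $\Phi$, we get

$$|e^{t\mathbf M}u|_*\le e^{38\Lambda}e^{-\gamma t/2}|u|_*.\tag{23}$$

Traceless vectors form an invariant subspace of codimension one, and the trace is conserved. So (23) proves Theorem 1(i) with $\gamma_0=\gamma/2$.

Now apply Duhamel's formula in $X$, using (18), (22) and (23), and add (19). For traceless $W\in X_+$ and any traceless retained vector $u$,

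$$\|U(t)W-e^{t\mathbf M}u\|\le Ce^{-\gamma t/2}\big(\eta_N\|W\|_++\|P_NW-u\|+e^{-62\Lambda}|u|_*\big).\tag{24}$$

## 6. Moments & Noise Spectra

The rest of Theorem 1 follows by choosing $W$ and $u$ in (24). Each fixed moment is a bounded functional on $X$. Also $e^{-c\Lambda}=o(\eta_N)$ for every $c>0$, because $\ln\eta_N^{-1}=O(N\ln N)$.

### 6.1 Time Evolution and Steady State

Let $v$ describe the empty cavity with a thermal mirror. Its only nonzero entry is $v_{0000}=1$. The vector $v'=\mathbf Mv=A_Nv$ has only the entries $v'_{1000}=v'_{0100}=\alpha$. It is traceless and independent of the cutoffs, and

$$U(t)v=v+\int_0^tU(t')v'dt',\qquad e^{t\mathbf M}v=v+\int_0^te^{t'\mathbf M}v'dt'.$$

Integrating (24) gives $\|U(t)v-e^{t\mathbf M}v\|\le C\eta_N$ for all $t$. Letting $t\to\infty$ and using (23),

$$\|W[\rho_\infty]-x^\infty\|\le C\eta_N,\qquad |x^\infty|_*\le Ce^{38\Lambda}.\tag{25}$$

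For an admissible state, the quadrature moments grow no faster than Gaussian ones, so the moments determine $W[\rho]$. Condition (5) then shows that $\rho$ is regular and that $|P_NW[\rho]|_*$ is bounded in $N$.

Take $W=W[\rho]-v$ and $u=\Pi P_NW$ in (24). Here $\|P_NW-u\|\le C\theta^{-K}$. Adding the estimate for $v$ proves Theorem 1(ii).

### 6.2 Spectral Density

Let $(\Sigma W)_{pq}=W_{p,q+1}$, so that $W[a\rho]=\Sigma W[\rho]$. The index shifts are bounded on $X_+$, and

$$a\rho_\infty=\tfrac14\sum_{c^4=1}c\,(a+c)\rho_\infty(a+c)^\dagger.$$

Thus $a\rho_\infty$ is a linear combination of regular states. The bracket in (6) is therefore $[U(t)W]_{1000}$, where $W=(\Sigma-\langle a\rangle)W[\rho_\infty]$ is traceless.

Take $u$ as in Theorem 1(iii). The norm of $P_N\Sigma$ is at most $C\sqrt N$ in both $\|\cdot\|$ and $|\cdot|_*$. So (25) gives

$$\|P_NW-u\|\le C\sqrt N\eta_N,\qquad |u|_*\le C\sqrt Ne^{38\Lambda}.$$

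By (24), the correlation function has error at most $C\varepsilon_Ne^{-\gamma t/2}$. Integrating in time proves Theorem 1(iii). ∎

### 6.3 Side-band Inequivalence

The antilinear map $x_{pqrs}\mapsto\overline{x_{qpsr}}$ commutes with $\mathbf M$. Its eigenvalues therefore come in conjugate pairs, a familiar property of Liouvillians [25]. At every order, the resonance frequencies lie symmetrically about the pump, with equal widths.

The side-band inequivalence of [1] was first read off from the basis $\{a,ab,ab^\dagger\}$, which is not closed under conjugation. Unequal weights and overlapping lines can still displace the maxima of $\mathcal S$, and Theorem 1(iii) gives a controlled way to examine such shifts.

## 7. Instability of Shallow Truncations

We first find a growing mode without the pump. We then carry it over to most pump powers by treating the power as a complex variable.

For $\alpha>0$, divide $x_{pqrs}$ by $\alpha^{p+q}$. This turns $\mathbf M$ into a matrix $\mathbf M(z)$, with $z=\alpha^2$, in which the pump coefficient is $1$ and the last line of (4) is multiplied by $z$.

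For complex $z$, let $\chi(z)$ be the largest real part of its eigenvalues. This function is continuous. It is also subharmonic, by Vesentini's theorem that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic [26], applied to $e^{\mathbf M(z)}$.

### 7.1 Zero Pump

Both $\mathbf M(0)$ and the undriven $\mathbf M$ are block triangular in $(p,q)$, with the same diagonal blocks. Choose $q=N$ and $d=\lfloor N/(2\nu+2)\rfloor$. Then $d\ge N/(4\nu+4)$ and $p-\nu d\ge N/2$.

This block is a scalar with real part at least $-\kappa N$, plus $H_1\otimes1+1\otimes H_2$. The matrices $H_1$ and $H_2$ are tridiagonal in $r$ and $s$.

Put $\lambda=\Gamma/2+i\Omega$ and $\ell=|g_0|\sqrt{d(p-\nu d)K}$. Then (9) gives

$$|\lambda|K\le0.1\,\ell,\qquad\kappa N\le0.06\,\ell,\qquad\chi_0\le0.1\,\ell.$$

Opposite off-diagonal entries of $H_1$ have the positive product $\ell^2r/K$. So $H_1$ is similar to the symmetric matrix with diagonal $-\bar\lambda r$ and off-diagonal entries $\ell\sqrt{r/K}$. Its norm is at most $2.1\,\ell$.

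Let $e_j$ be the real parts of the $K+1$ eigenvalues of $H_1$, and let an overline denote their average. Taking traces,

$$\overline{e}=-\frac{\Gamma K}4\ge-0.05\,\ell,\qquad \overline{e^2}\ge\frac{\mathrm{Re}\,\mathrm{tr}H_1^2}{K+1}\ge\ell^2-|\lambda|^2K^2\ge0.99\,\ell^2.$$

Hence $\overline{|e|}\ge0.99\,\ell/2.1\ge0.47\,\ell$, and

$$\max_je_j\ge\tfrac12\big(\overline{|e|}+\overline e\big)\ge0.21\,\ell.$$

By its trace, $H_2$ has an eigenvalue with real part at least $-0.05\,\ell$. Adding the three contributions gives $\chi(0)\ge0.1\,\ell\ge\chi_0$.

### 7.2 Finite Pump

Rescale the coordinates of $\mathbf M(z)$ by $K^{-(p+q)/2}\sqrt{r!\,s!}$. The entries multiplying $z$ become $O(K^{-1/2})$. All other entries are $O(N\sqrt K)$, since $K=O(N^2)$. Each row has at most nine entries, so

$$\chi(z)\le C_1\chi_0\qquad\text{for }|z|\le z_0(1+NK),$$

with $C_1$ independent of $N$ and $K$.

Let $I=\{z\in[0,z_0]:\chi(z)\le\chi_0/2\}$. This set is compact and excludes $0$. Suppose that its measure $|I|$ is positive, and define

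$$\Psi(z)=\frac1{|I|}\int_I\ln|z-z'|\,dz'-\ln\frac{|I|}{2e}.$$

This function is continuous, and harmonic off $I$. It is nonnegative, because the integral is smallest for an interval centered at $z$. Moreover $\Psi(0)\le\ln(2ez_0/|I|)$, while $\Psi\ge\ln(NK)$ on the circle $|z|=z_0(1+NK)$.

The maximum principle on the disc with $I$ removed gives

$$\chi(z)\le\frac{\chi_0}2+C_1\chi_0\frac{\Psi(z)}{\ln(NK)}.$$

At $z=0$ this yields $\ln(2ez_0/|I|)\ge\ln(NK)/2C_1$. This proves Theorem 2 with $\vartheta=1/2C_1$. ∎

## 8. Conclusions

With the basis (3) and the cutoffs (8), the method of higher-order operators converges at a factorial rate for the full optomechanical interaction. The result holds at all times, includes the noise spectrum, and covers the regimes of classical bistability and self-oscillation. The ratio $g_0/\Omega$ does not decide whether the method converges. What matters is that the phonon cutoff grows like the square of the photon cutoff.

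The results have limits.

* The quantities $N_0$, $\gamma_0$ and $C$ come from compactness and are not explicit.
* The scale $N_*$ is large at high photon number, so no practical advantage over linearization is claimed there.
* The constants in (8) and (9) do not match, and the range between them is open.
* Theorem 2 concerns separate cutoffs on the four exponents, and it allows a small exceptional set of pump powers.
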